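# Exact Ground States of Heisenberg Spins on an Elastic Torus Section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the ground-state problem of the nonlinear σ-model on a torus section whose two ends carry fixed spins, without assuming any symmetry. For every nonzero topological charge, every nonzero angle between the end spins and every deformation of the support, we find the minimal magnetic energy in closed form. The minimizer is explicit and unique up to a shift around the tube. Unless the end spins are antiparallel, it is a necklace of lumps and not a sine-Gordon kink. The proof is a Bogomol'nyi decomposition that remains saturated under geometrical frustration. We then minimize the coupled magnetic and bending energy without linearizing. For Clifford sections at weak coupling, the absolute minimum over all shapes and all spin fields is a uniformly shrunk round section.

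---

A flexible magnetic tube can lower the energy of a spin texture by changing its shape. This happens when the geometry keeps the texture above the topological bound of Belavin and Polyakov [1,2], an effect known as geometrical frustration [3]. Benoit and Dandoloff [4] studied it on a torus section. They assumed toroidal symmetry and obtained sine-Gordon solitons. They then froze the soliton, expanded in the deformation, and predicted a global shrinking with a swelling at the soliton. The later treatments of cylinders and tori known to us also use symmetric trial fields [5,6]; see [7] for a recent review. They leave open whether these fields are ground states.

On the mathematical side, the existence of minimizers of given degree has been studied for general boundary data [8]. Alarcón and Souam [9] used maximal surfaces to obtain harmonic diffeomorphisms from certain annuli onto any twice-punctured sphere. To our knowledge, neither the minimal energy nor the uniqueness of the minimizer was known for the present problem. We determine both, in result (A) below. The frustration release then becomes an exact problem, which we solve at weak coupling in results (B) and (C).

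As in [4], the Hamiltonian is $\mathcal H=\mathcal H_{magn}+\mathcal H_{el}$, with

$$
\mathcal H_{magn}=J\iint_{\mathcal S}|\nabla\mathbf n|^2\,dA,\qquad
\mathcal H_{el}=\tfrac12k_c\iint_{\mathcal S}(H-H_0)^2\,dA. \tag{1}
$$

Here $\mathbf n$ is a unit vector field, $H$ is the average of the principal curvatures, and $H_0$ is its spontaneous value. We write $\kappa=J/k_c$.

We begin with a rigid support, which may be any smooth surface with the topology of an annulus. It has conformal coordinates $0\le s\le T$ and $\eta\in\mathbb R/2\pi\mathbb Z$, where $T$ is its *modulus*. In these coordinates

$$
\mathcal H_{magn}=J\int_0^T\!ds\int_{-\pi}^{\pi}\!d\eta\,\left(|\mathbf n_s|^2+|\mathbf n_\eta|^2\right). \tag{2}
$$

For example, in toroidal coordinates with geometric radius $a$, the metric of space is

$$
\frac{a^2}{D^2}\left(db^2+\sinh^2b\,d\xi^2+d\eta^2\right),\qquad D=\cosh b-\cos\eta. \tag{3}
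$$

A constant eccentric angle $b$ gives a round torus with radii $R$ and $r$, where $\cosh b=R/r$. A deformed section $b=b(\xi)$, $|\xi|\le\Delta\xi$, has modulus

$$
T[b]=\int_{-\Delta\xi}^{\Delta\xi}\sqrt{\sinh^2b+b_\xi^2}\;d\xi. \tag{4}
$$

We impose $\mathbf n=\mathbf p_0$ at $s=0$ and $\mathbf n=\mathbf p_1$ at $s=T$. The angle between these end spins is $d\in(0,\pi]$; only parallel and antiparallel ends were allowed in [4]. Every Lipschitz field with these boundary values is admitted. Collapsing each end to a point defines the degree $Q$ of the field. For $Q=0$ the ground state simply runs along a shortest arc from $\mathbf p_0$ to $\mathbf p_1$. Since $\eta\to-\eta$ reverses the charge, we take $Q\ge1$.

The ground states are built from a family of nested circles on the spin sphere. The construction is a Lorentzian counterpart of Hauswirth's minimal annuli foliated by circles, and the separation of variables goes back to Abresch [10]. We verify everything that we need directly.

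Fix $\mu>\nu\ge0$ and put

$$
A=\sqrt{1+\mu^2\sin^2\theta},\qquad B=\sqrt{1+\nu^2\sin^2\theta}.
$$

Let $\theta(x)$, $\psi(x)$ and $\chi(y)$ vanish at the origin and satisfy

$$
\theta'=AB,\qquad \psi'=\mu\nu\sin^2\theta,\qquad \chi'=\sqrt{\mu^2-\nu^2\cos^2\chi}. \tag{5}
$$

The function $f=-\cot\theta$ obeys $f'^2=(f^2+1+\mu^2)(f^2+1+\nu^2)$. Hence $\theta$ reaches $\pi$ at $x=X$, and $\chi$ gains $2\pi$ over a period $Y$, where

$$
X=\frac{2k\mathrm K_2}{\mu},\qquad Y=\frac{4\mathrm K_1}{\mu},\qquad k=\frac{\mu}{\sqrt{1+\mu^2}}. \tag{6}
$$

Here $\mathrm K_i$ and $\mathrm E_i$ denote the complete elliptic integrals with parameters

$$
m_1=\nu^2/\mu^2,\qquad m_2=k^2(1-m_1).
$$

Since $\mu^2B^2-\nu^2A^2=\mu^2-\nu^2$, the quantity $G=\mu B-\nu A\cos\chi$ is positive. We define an angle $\phi(x,y)$ by

$$
\cos\phi=\frac{\mu B\cos\chi-\nu A}{G},\qquad \sin\phi=\frac{\sqrt{\mu^2-\nu^2}\,\sin\chi}{G}. \tag{7}
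$$

Equivalently, $\tan\frac12\phi=e^{\ell}\tan\frac12\chi$ with $\tanh\ell=\nu A/(\mu B)$. Equation (5) gives $\ell'=\mu\nu\sin\theta\cos\theta$, so

$$
\phi_x=\mu\nu\sin\theta\cos\theta\sin\phi,\qquad \phi_y=\sqrt{\mu^2-\nu^2}\;\chi'/G. \tag{8}
$$

With $\mathbf e(\psi)=(\cos\psi,\sin\psi,0)$, set

$$
\mathbf N(x,y)=\cos\theta\;\mathbf e+\sin\theta\left(\cos\phi\;\frac{d\mathbf e}{d\psi}+\sin\phi\;\mathbf e_z\right). \tag{9}
$$

At fixed $x$, this vector runs once around the circle of centre $\mathbf e(\psi)$ and angular radius $\theta$.

Let $\mathbf e_\theta$ and $\mathbf e_\phi$ be the unit vectors along $\partial\mathbf N/\partial\theta$ and $\partial\mathbf N/\partial\phi$. Then $\partial\mathbf N/\partial\psi=\cos\phi\,\mathbf e_\theta-\cos\theta\sin\phi\,\mathbf e_\phi$. By (8), the $\mathbf e_\phi$ component of $\mathbf N_x$ cancels, and

$$
\mathbf N_x=P\,\mathbf e_\theta,\qquad \mathbf N_y=\sin\theta\,\phi_y\,\mathbf e_\phi,\qquad
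P=\theta'+\psi'\cos\phi=\frac{\mu A-\nu B\cos\chi}{G}. \tag{10}
$$

Moreover $P^2-1=(A^2-B^2)\chi'^2/G^2=\sin^2\theta\,\phi_y^2$. The metric of the spin sphere is therefore

$$
h=dx^2+(P^2-1)(dx^2+dy^2), \tag{11}
$$

with $P>1$ for $0<x<X$.

These coordinates are global. Indeed $\theta'>\psi'\ge0$, so for each point $\mathbf p$ the function $\theta(x)-\operatorname{dist}(\mathbf p,\mathbf e(\psi(x)))$ is strictly increasing. It is nonpositive at $x=0$ and nonnegative at $x=X$. Thus $\mathbf p$ lies on exactly one of the circles. It follows that $\mathbf N$ is an orientation-preserving diffeomorphism from $(0,X)\times\mathbb R/Y\mathbb Z$ onto the sphere minus the two points $\mathbf e(0)$ and $-\mathbf e(\psi(X))$. The coordinate $x$ is continuous on the whole sphere. Its gradient has length $1/P\le1$, so it is Lipschitz.

To fit the boundary data and the support, we require

$$
\pi-d=\psi(X)=\int_0^\pi\frac{\mu\nu\sin^2\theta}{AB}\,d\theta,\qquad
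QT=\frac{2\pi X}{Y}=\pi k\,\frac{\mathrm K_2}{\mathrm K_1}. \tag{12}
$$

These equations always have a solution. If $d=\pi$, take $\nu=0$; then $QT=2k\mathrm K(k^2)$ takes every positive value.

If $d<\pi$, fix $m_1\in(0,1)$. The integral in (12) increases strictly from $0$ to $\pi$ with $\mu$, so it determines $\mu$ as a continuous function of $m_1$. As $m_1\to1$, we have $\mathrm K_1\to\infty$ and $m_2\to0$, so $T\to0$. As $m_1\to0$, the bound $\pi-d\le\pi\nu$ forces $\mu\to\infty$. Then $m_2\to1$ and $T\to\infty$. By continuity, every $T$ occurs.

After a rotation of spin space, the field

$$
\mathbf n(s,\eta)=\mathbf N\!\left(\sqrt\tau\,s,\ \sqrt\tau\,\eta+y_0\right),\qquad
\sqrt\tau=\frac XT=\frac{2Q\mathrm K_1}{\pi\mu}, \tag{13}
$$

has the required end spins and charge $Q$. The shift $y_0$ is arbitrary.

We now compare (13) with an arbitrary field $\mathbf n$ of charge $Q$. We use the splitting (11) of the target metric, a device due to Coron and Hélein [11]. Kalaj [12] has obtained related sharp bounds between planar annuli.

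Let $\Omega$ be the set where $\mathbf n\ne\mathbf p_0,\mathbf p_1$, and write $\mathbf n=\mathbf N(u,v)$ there. The function $u$ is Lipschitz on the whole support, and it equals $0$ and $X$ at the two ends. Outside $\Omega$, both $\nabla\mathbf n$ and $\nabla u$ vanish almost everywhere. On $\Omega$, equation (11) gives

$$
|\nabla\mathbf n|^2=|\nabla u|^2+(P^2-1)\left[(u_s-v_\eta)^2+(u_\eta+v_s)^2\right]+2(P^2-1)(u_sv_\eta-u_\eta v_s).
$$

The last term is twice the pull-back of $(P^2-1)\,dx\wedge dy$. This form equals $\sqrt{1-P^{-2}}$ times the area form, so it is continuous on the sphere. By the degree formula, the last term integrates to $2Q\mathcal A$, where

$$
\mathcal A=\int_0^X\!dx\int_0^Y\!dy\,(P^2-1).
$$

Completing the square in $u$, we obtain the identity

$$
\begin{aligned}
\frac{\mathcal H_{magn}}{J}={}&2Q\mathcal A+\frac{2\pi X^2}{T}
+\iint\left|\nabla\!\left(u-\frac{Xs}{T}\right)\right|^2ds\,d\eta\\
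&+\iint_\Omega(P^2-1)\left[(u_s-v_\eta)^2+(u_\eta+v_s)^2\right]ds\,d\eta .
\end{aligned}\tag{14}
$$

Both integrals are nonnegative, and both vanish for (13). Conversely, if the first vanishes, then $u=\sqrt\tau\,s$ and $\Omega$ is the whole interior. If the second vanishes as well, then $v_s=0$ and $v_\eta=\sqrt\tau$. Hence the fields (13) are the only minimizers. This also shows that (12) has only one solution, because the minimizer determines $\tau$ and the radii $\theta(x)$, and hence $\mu$ and $\nu$.

It remains to evaluate $\mathcal A$. Put $w(y)=\mu\nu\sin\chi/\chi'$. Then

$$
P_x=-f(P^2-1),\qquad P_y=-w(P^2-1),\qquad (1+f^2+w^2)P=f'+w'. \tag{15}
$$

The first relation follows by differentiating $\sqrt{P^2-1}=\sin\theta\,\phi_y$, and the second by differentiating $P=\theta'+\psi'\cos\phi$. For the third, use

$$
1+f^2+w^2=\frac{G\,(\mu B+\nu A\cos\chi)}{\chi'^2\sin^2\theta},\qquad
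f'=\frac{AB}{\sin^2\theta},\qquad
w'=\frac{\mu\nu(\mu^2-\nu^2)\cos\chi}{\chi'^2}.
$$

Combining the three relations gives

$$
P^2=\partial_x[f(P-1)]+\partial_y[wP]+f'-f^2-w^2 .
$$

The two total derivatives integrate to zero, since $P-1=O(\sin^2\theta)$ and $wP$ is periodic. Taking $f$ and $\chi$ as integration variables, the remaining terms reduce to standard elliptic integrals:

$$
\int_0^X(f'-f^2)\,dx=\frac{2\mu}{k}\,\mathrm E_2,\qquad \int_0^Yw^2\,dy=4\mu(\mathrm K_1-\mathrm E_1).
$$

Finally $2\pi X^2/T=QXY$. We have proved the following.

**(A)** *On any annular support of modulus $T$, every spin field of charge $Q\ge1$ whose end spins make an angle $d\in(0,\pi]$ satisfies $\mathcal H_{magn}\ge J\mathcal E(T)$, where*

$$
\boxed{\;\mathcal E(T)=16Q\left[\frac1k\,\mathrm K_1\mathrm E_2+k\,\mathrm E_1\mathrm K_2-\frac12\left(k+\frac1k\right)\mathrm K_1\mathrm K_2\right]\;} \tag{16}
$$

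*and $(\mu,\nu)$ is the unique solution of (12). Equality holds if and only if the field is given by (13).*

At $k=1$, Legendre's relation makes the bracket equal to $\pi/2$, and (16) reduces to the topological bound $8\pi Q$.

For antiparallel ends we have $\nu=0$. Then (13) is the one-kink soliton of [4], with parameter $\widetilde m=1/\mu^2$, and (16) is the energy found there. That soliton is thus the absolute minimum in its class. Solutions with several kinks are not ground states. Successive kinks cover the sphere with opposite orientations, so their degrees cancel in pairs.

For $d<\pi$, toroidal symmetry is lost. The energy density in (2) is $J\tau(2P^2-1)$. By (15), it has exactly $Q$ maxima, equally spaced in $\eta$ on the middle circle $s=T/2$. The ground state is a necklace of $Q$ lumps.

The excluded case $d=0$ has no ground state. Concentrating Belavin–Polyakov solitons approach the energy $8\pi JQ$. This value is not attained, because a self-dual field that is constant on a boundary circle is constant everywhere.

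We also need the dependence on $T$. The identity (14) remains valid on a support of any other modulus $T'$, with $\mu$ and $\nu$ unchanged. Therefore

$$
\mathcal E(T')\ge2Q\mathcal A+2\pi X^2/T',
$$

with equality at $T'=T$. Stretching the field (13) along $s$ gives a smooth upper bound that also touches at $T'=T$. Hence $\mathcal E$ is differentiable and lies strictly above its tangent lines. So it is strictly convex and of class $C^1$, with

$$
\mathcal E'(T)=-2\pi\tau(T)<0. \tag{17}
$$

As $T\to\infty$, equation (12) forces $\mu\to\infty$ and $\nu\to\cot\frac12d$. It also gives $QT=\ln\left[16(1+\mu^2)/(1+\nu^2)\right]+o(1)$. Thus $\mathcal E\to8\pi Q$ and $\tau\sim16Q^2\sin^2(\frac12d)\,e^{-QT}$. Integrating (17), we find that the frustration decays as

$$
\frac{\mathcal E(T)}{8\pi Q}-1\sim|\mathbf p_1-\mathbf p_0|^2\,e^{-QT}. \tag{18}
$$

We now allow the support to deform. By (A), every shape and every spin field satisfy

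$$
\mathcal H\ge\mathcal H_{el}+J\mathcal E(T), \tag{19}
$$

with equality exactly for the fields (13). The relaxed spins therefore act on the shape only through the number $T$, however concentrated their energy may be.

Consider first the shapes $b=b_0+\Lambda(\xi)$ of [4], with any $b_0$ and $\Delta\xi$. Here $H_0(\eta)$ is the mean curvature of the torus $b=b_0$, whose section has modulus $T_0$. We let the tube meet its end planes at right angles, so that $\Lambda_\xi(\pm\Delta\xi)=0$.

The metric (3) is conformal to the product of a hyperbolic plane and a circle. Hence, up to orientation,

$$
2aH=\gamma D-2\,\partial_\perp\cosh b. \tag{20}
$$

In this formula $\gamma$ is the geodesic curvature of the hyperbolic curve $b(\xi)$, and $\partial_\perp$ is the derivative along its outer unit normal. To first order, $\gamma=\coth b_0-(\Lambda+\Lambda_{\xi\xi})/\sinh^2b_0$. The functional $\mathcal H_{el}$ is smooth near $b_0$ in the Sobolev norm $W^{2,2}$, and its quadratic part is

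$$
\frac{k_c\sinh b_0}{8}\iint d\xi\,d\eta\left[\frac{\Lambda+\Lambda_{\xi\xi}}{\sinh^2b_0}+\frac{\Lambda\cosh b_0}{\cosh b_0-\cos\eta}\right]^2. \tag{21}
$$

The two terms in the bracket have linearly independent profiles in $\eta$. So (21) controls the $L^2$ norms of both $\Lambda$ and $\Lambda_{\xi\xi}$. Consequently $\mathcal H_{el}$ is uniformly convex on a small $W^{2,2}$ ball $\mathcal B$ about $b_0$. For constant $\Lambda$, (21) equals $\frac\pi4k_cc_2T_0\Lambda^2$, where

$$
c_2=\frac{1+\sinh b_0\cosh b_0\,(3+\sinh^2b_0)}{\sinh^4b_0}
$$

is the constant found in [4].

Restrict the right side of (19) to constant $b$. Its derivative is negative at $b_0$ by (17). For small $\kappa$ it is positive at the upper edge of $\mathcal B$. It therefore vanishes at some $b_*>b_0$, which solves

$$
\frac{d\mathcal H_{el}}{db}=2\pi J\,\tau(T)\,T\coth b,\qquad T=2\Delta\xi\sinh b. \tag{22}
$$

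Let $\tau_*$ be the value of $\tau$ there, so that $\tau_*<\tau(T_0)$. Set $\mathcal G[b]=\mathcal H_{el}[b]-2\pi J\tau_*T[b]$.

The Lagrangian of $\mathcal G$ does not contain $\xi$ and is even in $b_\xi$. Also $\int\delta b_{\xi\xi}\,d\xi=0$ by the end conditions. At a constant $b$, the first variation of $\mathcal G$ is therefore proportional to $\int\delta b\,d\xi$, and by (22) it vanishes at $b_*$. For small $\kappa$, the functional $\mathcal G$ is strictly convex on $\mathcal B$, so $b_*$ is its only minimizer there. By the convexity of $\mathcal E$, the difference $\mathcal H_{el}+J\mathcal E(T)-\mathcal G$ is also minimal at $b_*$. This proves:

**(B)** *For sufficiently small $\kappa>0$, the minimum of $\mathcal H$ over all shapes in $\mathcal B$ and all spin fields of charge $Q$ is attained only by the round section $b=b_*$ carrying a field (13). The angle $b_*$ solves (22), and*

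$$
b_*-b_0=\frac{4\kappa\,\tau(T_0)\coth b_0}{c_2}+o(\kappa). \tag{23}
$$

For Clifford sections we can remove every restriction on the size and symmetry of the deformation. Take $H_0=0$ and $2\Delta\xi=\pi/M$, with $M$ a positive integer. At $\kappa=0$ the Clifford section $\sinh b_0=1$ is then a shape of least energy. For $M=1$ it is the shape used as the example in [4].

We admit every immersed annulus that has one end on each of the planes $\xi=\pm\Delta\xi$ and whose successive mirror images close up into a smooth torus. This torus consists of $2M$ copies of the annulus, and it is conformally rectangular with side ratio $\beta=MT/\pi$. If $W=\iint H^2dA$ is its Willmore energy, then $\mathcal H_{el}=k_cW/(4M)$. A round torus has $\beta=\sinh b$ and $W=\pi^2(\beta+1/\beta)$.

We use three published results on smooth immersed tori.

(i) Every torus has $W\ge2\pi^2$, with equality only for Möbius images of the Clifford torus [13].

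(ii) There is $\beta_1>1$ such that, for $1\le\beta\le\beta_1$, the round torus minimizes $W$ in its conformal class, uniquely up to Möbius transformations [14].

(iii) The least value of $W$ in a conformal class is attained, and depends continuously on the class, as long as it is below $8\pi$. The classes in which it is at most a given number below $8\pi$ form a compact set [15].

By (i) and (iii), there is $\delta>0$ such that $W\ge2\pi^2+\delta$ whenever $\beta\ge\beta_1$.

The energy of a round section with relaxed spins is

$$
F(\beta)=\frac{\pi^2k_c}{4M}\left(\beta+\frac1\beta\right)+J\,\mathcal E\!\left(\frac{\pi\beta}{M}\right).
$$

This function is strictly convex and $F'(1)<0$. It has a single minimum $\beta_*=\sinh b_*>1$, determined by

$$
1-\frac{1}{\sinh^2b_*}=8\kappa\,\tau\!\left(\frac{\pi\sinh b_*}{M}\right). \tag{24}
$$

Now take any admissible shape with any spin field, and apply (19).

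- If $\beta<1$, then (i) and (17) give $\mathcal H>F(1)>F(\beta_*)$.
- If $1\le\beta\le\beta_1$, then (ii) gives $\mathcal H\ge F(\beta)\ge F(\beta_*)$.
- If $\beta>\beta_1$, then $\mathcal H>k_c(2\pi^2+\delta)/(4M)+8\pi JQ$. This is at least $F(1)$ provided that

$$
4M\kappa\left[\mathcal E(\pi/M)-8\pi Q\right]\le\delta. \tag{25}
$$

Only the middle case allows $\mathcal H=F(\beta_*)$, and there equality is settled by (ii) and (A). We obtain:

**(C)** *Under the weak-coupling condition (25), the round section (24) carrying a field (13) is an absolute minimizer of $\mathcal H$ among all admissible shapes and all spin fields of charge $Q$. Every minimizer closes up into a Möbius image of the same round torus and carries a field (13).*

The constant $\delta$ is universal, but the cited theorems do not give its value.

Some restriction on $\kappa$ is necessary. For shapes $b(\xi)$, integrating the square of (20) gives $\iint H^2dA=\frac\pi2\int\gamma^2ds$, as in [16]. Take

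$$
b=b_*+\epsilon\cos j(\xi+\Delta\xi),
$$

with $j$ a positive multiple of $M$. The modulus changes only at order $\epsilon^2$. To that order, the relaxed energy therefore varies like $\frac\pi4k_c\int(\gamma^2-8\kappa\tau_*)\,ds$, where $\tau_*$ is now the value of $\tau$ in (24).

By (24), the Euler–Lagrange expression of this integral is proportional to $2\gamma_{ss}+\gamma^3-\gamma\coth^2b_*$. Linearizing it shows that the second variation is a positive multiple of

$$
(j^2-1)(j^2-\cosh^2b_*).
$$

Equation (24) gives $b_*\to\infty$ as $\kappa\to\infty$. So the round section is unstable once $R/r>\max(2,M)$, in agreement with the thresholds known for closed tori [17]. We do not determine the minimizer in that regime.

Geometrically, results (B) and (C) say that the outer radius $R+r$ of the round section is multiplied by the relative dilatation

$$
\lambda=\frac{\tanh\frac12b_0}{\tanh\frac12b_*}<1 \tag{26}
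$$

at fixed $a$. This factor is the same at every point of the tube. The global shrinking predicted in [4] is thus confirmed and computed without linearization. The predicted swelling at the soliton is absent. It came from holding the spin profile fixed, which produces the position-dependent coefficient in the Lamé equation of [4]. No such coefficient survives in (19).

In conclusion, the topological bound on a torus section is replaced by the sharp bound (16). It holds on every deformed support, for every nonzero charge and every pair of distinct end spins. It is attained only by the fields (13), which include the sine-Gordon kink as their symmetric case. At weak coupling these fields shrink the support uniformly, even when their energy is gathered into separate lumps. For Clifford sections, the resulting state is the absolute minimum of the coupled problem.
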